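\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
{\theoremstyle{definition}\newtheorem{definition}{Definition}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textsc{Who Takes Which Side? Splitting a Pie with Unequal Entitlements}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A circular resource is to be shared by agents who value it differently and hold unequal entitlements. Crew, Narayanan, and Spirkl conjectured that one can always cut it into two arcs, and sort the agents into two groups, so that everyone values her group's arc at no less than the group's entitlement. The conjecture was undecided even for three agents. We disprove it with an explicit three-agent example. For any number of agents from three up, it fails at every entitlement vector outside finitely many hyperplanes. The construction arranges three spreads in a cycle. When agents are instead ordered by risk aversion, the conjecture holds.
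\end{abstract}

\noindent\textbf{Keywords:} Fair Division, Cake Cutting, Entitlements, Measure Partitions.

\medskip
\noindent\textbf{JEL:} C78, D63.

\section{Introduction}

The weeks of a vacation home, the hours of a shared telescope, and the shore of a lake are often divided among parties with unequal claims. The parties disagree about which parts are valuable, and none wants a share made of many fragments. A natural way to proceed is in stages: cut the resource in two, send a group of claimants to each side, and let each group divide its own side. Can the first cut be made so that nobody objects? Can this be done with each side in one piece?

Crew, Narayanan, and Spirkl (2020) conjectured that it can. In their formulation the resource is a circle, or \emph{pie}, and valuations are measures. They ask for two complementary arcs and two nonempty groups such that every agent values her group's arc at no less than the group's total entitlement. We call this a \emph{split}. They proposed the conjecture as a topological reason why $2n-2$ cuts should suffice to give $n$ agents their entitlements. It is true for two agents, and they report being unable to decide it for three. McGinnis and Zerbib (2024) list it as open in their survey.

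We show that the conjecture is false. There is a three-agent problem with no split. Its entitlements are $343/504$, $153/504$, and $8/504$, its densities are positive step functions, and it can be checked by hand.

The failure is not an accident of these numbers. For every $n\geq3$ and every vector of entitlements outside finitely many hyperplanes, there are valuations with no split. These valuations can be smooth and arbitrarily close to uniform, and small perturbations do not restore a split. Some exceptional entitlements must be excluded: a split always exists when all entitlements but one are equal, for instance.

The construction resembles an idea in Ortoleva, Safonov, and Yariv (2021), who study how to allocate goods to agents with different risk attitudes. They separate two types by giving one a middle block and the other a \emph{spread}, made of a block on either side of it. In their arguments the spread is calibrated so that one type is indifferent to it while another is not. We use this device in a benchmark case. When agents are ordered by risk aversion, one spread separates the more risk averse from the less, and this yields a split. Without such an order, we can place three spreads in a cycle. Each is calibrated to be invisible to arcs whose length is one agent's entitlement. Together, they ensure that whenever an agent finds an arc just large enough for herself, another agent values it more.

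\paragraph{Related Literature.} Proportional division goes back to Steinhaus (1948). With unequal entitlements, Brams, Jones, and Klamler (2008) show that a pie may have no proportional division into connected pieces. Segal-Halevi (2019) shows that $2n-2$ cuts may be needed on an interval and conjectures that they suffice. Crew, Narayanan, and Spirkl (2020) prove that $3n-4$ cuts suffice, and state the conjecture we address as their Conjecture 3.1. It is Conjecture 5.9 in McGinnis and Zerbib (2024). Cseh and Fleiner (2020) count queries rather than cuts, and Kawase, Roy, and Sanpui (2026) count cuts when pieces must have equal length. Our results concern splits. They do not contradict the $2n-2$ bound.

The closest positive result is the theorem of Stromquist and Woodall (1985), which gives the two-agent case. An argument of Segal-Halevi (2019) yields a split for three agents when two of them have the same rational entitlement. Segal-Halevi and Nitzan (2019) require unanimous approval within groups that are fixed in advance. In our problem the groups may be chosen freely, so a counterexample must defeat every grouping at once.

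Besides the spreads that our benchmark takes from Ortoleva, Safonov, and Yariv (2021), who do not consider this problem, we borrow several standard ideas. Interleaving one agent's valuable blocks with another's underlies the lower bound of Segal-Halevi (2019). Periodic functions that are invisible to intervals of one length appear in the work of L\'evy (1934) and Hopf (1937) on chords of curves. Meeting a nonconvex constraint with an oscillation of prescribed mean is the idea of convex integration (Gromov, 1986). Our passage to general entitlements uses the averaging argument of Weyl (1916).

\section{The Splitting Problem}

\subsection{Setup}

\paragraph{The Pie.} The pie is the circle $\R/\Z$. An \emph{arc} is a set $X=[x,x+\ell]$ with $0\leq\ell\leq1$, and $|X|=\ell$ is its length. Single points have no value, so we ignore endpoints and regard the complement $X^c$ as an arc.

\paragraph{Agents.} There are $n\geq2$ agents. Agent $i$ has a nonatomic Borel probability measure $\mu_i$ on the pie and an entitlement $\alpha_i>0$, with $\sum_i\alpha_i=1$. For a group $P$ of agents, write $\alpha(P)=\sum_{i\in P}\alpha_i$. A \emph{problem} is a profile of measures and entitlements. We measure the distance between two measures by $\sup_X|\mu(X)-\nu(X)|$, taken over arcs.

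\paragraph{Splits.} One group takes an arc and the remaining agents take its complement.

\begin{definition}
A \emph{split} is an arc $X$ and a nonempty proper subset $P$ of the agents such that
\begin{equation}\label{eq:split}
\min_{i\in P}\mu_i(X)~\geq~\alpha(P)~\geq~\max_{j\notin P}\mu_j(X).
\end{equation}
The split is \emph{tight} if both inequalities are equalities.
\end{definition}

The second inequality says that every agent outside $P$ values $X^c$ at no less than $1-\alpha(P)$. Thus $(X,P)$ is a split if and only if $(X^c,P^c)$ is.

\begin{conjecture}[Crew, Narayanan, and Spirkl]
Every problem has a tight split.
\end{conjecture}

The original statement also allows zero entitlements, which we do not need. Tightness turns out to be immaterial, and counterexamples are automatically robust.

\begin{lemma}\label{lem:basic}
A problem has a split if and only if it has a tight split. For each $n$, the set of problems with no split is open.
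\end{lemma}

All proofs are in the Appendix.

\subsection{Examples}

\paragraph{Two Agents.} We use the following published result, though not for the counterexamples.

\medskip
\noindent\textbf{Theorem (Stromquist and Woodall, 1985).} \emph{Given $m\geq2$ nonatomic probability measures on a circle and $a\in[0,1]$, there is a union of at most $m-1$ arcs that has measure exactly $a$ under each of them.}
\medskip

With $m=2$ and $a=\alpha_1$, this is the conjecture for two agents.

\paragraph{Special Entitlements.} The same theorem handles some larger problems.

\begin{proposition}\label{prop:special}
A split exists, whatever the measures, if either of the following holds:
\begin{enumerate}
\item At least $n-1$ of the entitlements are equal;
\item There are three agents and one entitlement is $1/2$.
\end{enumerate}
\end{proposition}

In the first case, which extends the argument of Segal-Halevi (2019), agents with the same entitlement can stand in for one another. In the second, an arc can be exchanged for its complement. Neither kind of symmetry is available for general entitlements.

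\section{Ordered Preferences}

As a benchmark, suppose that agents are ranked by the curvature of their valuations. Open the pie at $0$ and identify it with $[0,1]$. We call preferences \emph{ordered} if each $\mu_i$ has a continuous, positive, strictly decreasing density $u_i$ on $[0,1]$, and $u_j$ is a convex function of $u_i$ whenever $i<j$. Agents with lower indices are then more risk averse. This is the comparison of Ortoleva, Safonov, and Yariv (2021), in its weak form.

\begin{proposition}\label{prop:ordered}
If preferences are ordered, then for any entitlements and any $k<n$ there is a split with $P=\{1,\dots,k\}$.
\end{proposition}

For intuition, slide an interval of length $\alpha(P)$ along $[0,1]$ until agent $k$ is indifferent between a random point inside it and a random point outside it. The outside is a spread of the inside. Agents more risk averse than $k$ prefer the inside, and the others prefer the outside. One spread sorts everyone because the ranking of agents is transitive. We now build preferences in which it is not.

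\section{Unrestricted Preferences}

In this section there are three agents, and indices are read modulo $3$.

\subsection{How Can a Split Be Blocked?}

With three agents, one side of any split has a single agent $k$. She needs an arc worth at least $\alpha_k$ to her and at most $\alpha_k$ to each rival. When all measures are nearly uniform, this arc has length close to $\alpha_k$. We therefore want every arc of length $\alpha_k$ to be worth more to some rival than to agent $k$.

No single rival can do this. Averaged over all positions, an arc of length $\alpha_k$ is worth $\alpha_k$ to everyone. As the arc turns, the two rivals must take turns, and one must be in place before the other gives way. A spread arranges this handover.

\subsection{Features of Spreads}

\paragraph{One layer.} Fix an integer $r\geq7$. On the real line, mark one unit cell in every $r$, and divide each marked cell into its middle third and its outer thirds:
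\[
M_r=\left(\tfrac13,\tfrac23\right)+r\Z,\qquad
O_r=\left(\left[0,\tfrac13\right]\cup\left[\tfrac23,1\right]\right)+r\Z .
\]
Define
\[
A_r(t)=\int_0^t\big(1-3r\,\one_{M_r}(s)\big)\,ds,\qquad
B_r(t)=\int_0^t\big(\tfrac32r\,\one_{O_r}(s)-1\big)\,ds .
\]
Both functions are Lipschitz and have period $r$. The first describes a steady gain, offset by a loss concentrated in the middle thirds. The second describes a steady loss, offset by a gain spread over the outer thirds. We call the pair a \emph{layer}. An interval whose length is a multiple of $r$ does not see the layer at all.

\begin{lemma}\label{lem:spread}
For every $t\in\R$, we have $A_r(t+1)-A_r(t)\leq1$ and $B_r(t+1)-B_r(t)\geq-1$. Moreover,
\[
A_r(t+1)-A_r(t)=1\qquad\text{or}\qquad B_r(t+1)-B_r(t)\geq\tfrac52 .
\]
\end{lemma}

A window of unit length cannot touch the middle third without containing a whole outer third. Hence, by the time $A_r$ starts to give way, $B_r$ has already collected half of its gain. This is the handover we need.

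\paragraph{Three layers in a cycle.} Take integers $r_1,r_2,r_3\geq7$. Layer $k$ has period $r_k$ and its own coordinate $t_k$. We attach its middle to agent $k$ and its spread to agent $k+1$. For $t\in\R^3$, let
\begin{equation}\label{eq:Psi}
\Psi_k(t)=5A_{r_k}(t_k)+4B_{r_{k-1}}(t_{k-1}).
\end{equation}
Consider the three shifts
\[
d_1=(0,1,-1),\qquad d_2=(-1,0,1),\qquad d_3=(1,-1,0).
\]
The shift $d_k$ leaves layer $k$ in place, moves layer $k+1$ forward by one unit, and moves layer $k-1$ back by one unit. The three shifts sum to zero, as they must if they are to represent three arcs that make up the pie.

\begin{lemma}\label{lem:cycle}
For every $t\in\R^3$ and every $k$,
\[
\Psi_k(t+d_k)-\Psi_k(t)\leq4
\qquad\text{and}\qquad
\max_{j\neq k}\big[\Psi_j(t+d_k)-\Psi_j(t)\big]\geq5 .
\]
\end{lemma}

Agent $k$'s own spread lies in the layer that moves back, so she can gain only the small steady amount. Agent $k+1$ gains more than this, unless the forward step touches a middle third. In that event the spread pays agent $k-1$, who takes over.

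\subsection{The Counterexample}

It remains to wind the three layers around one circle so that an arc of length $\alpha_k$ produces the shift $d_k$. Rescale the pie to have circumference $504=7\cdot9\cdot8$, and take $(r_1,r_2,r_3)=(7,9,8)$. The following lengths sum to $504$ and have the required residues.
\begin{center}
\begin{tabular}{ccrrr}
\toprule
Agent $k$ & Length $a_k$ & mod $7$ & mod $9$ & mod $8$\\
\midrule
1 & 343 & $0$ & $1$ & $-1$\\
2 & 153 & $-1$ & $0$ & $1$\\
3 & 8 & $1$ & $-1$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proposition}[Counterexample]\label{prop:example}
On the circle $\R/504\Z$, let agent $k$ have entitlement $a_k/504$ and density $w_k/504000$, where
\begin{align*}
w_1&=1001-105\cdot\one_{M_7}+48\cdot\one_{O_8},\\
w_2&=1001-135\cdot\one_{M_9}+42\cdot\one_{O_7},\\
w_3&=1001-120\cdot\one_{M_8}+54\cdot\one_{O_9}.
\end{align*}
This problem has no split. Hence the conjecture is false.
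\end{proposition}

In the units of $w$, agent $k$ is owed $1000a_k$. By Lemma~\ref{lem:cycle}, an arc of length $a_k$ gives her at most $4$ more than that, and gives some rival at least $5$ more. Trimming the arc does not help. The densities are so close to one another that her surplus runs out before the rival's does.

\subsection{Implications}

The example is not one in which entitlements are hard to meet.

\begin{corollary}\label{cor:connected}
In the problem of Proposition~\ref{prop:example}, the pie can be divided into three arcs so that each agent receives strictly more than her entitlement.
\end{corollary}

What fails is the attempt to reach a division through a first stage that everyone approves.

The example also determines how much fragmentation such a first stage requires. Suppose $X$ in \eqref{eq:split} may be a union of arcs. For three agents, two arcs always suffice by the theorem of Stromquist and Woodall. Proposition~\ref{prop:example} shows that this is best possible, even though the groups may be chosen after the valuations are known.

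\section{Beyond Three Agents}

The example relies on three congruences, which might suggest that failures are rare. In fact they occur for almost all entitlements, and for any number of agents.

\begin{proposition}\label{prop:general}
For every $n\geq3$ there is an integer $K$ with the following property. Suppose the entitlements satisfy
\begin{equation}\label{eq:generic}
\sum_{i=1}^n c_i\alpha_i\notin\Z
\quad\text{for all integers } c_1,\dots,c_n\in[-K,K]\text{ that are not all equal.}
\end{equation}
Then there are measures for which no split exists. Their densities can be chosen smooth, positive, and uniformly as close to $1$ as desired.
\end{proposition}

The proof has two ingredients. First, the congruences need only hold approximately, and each layer may be wound around the pie as many times as we like. Under \eqref{eq:generic}, suitable winding numbers make the first three entitlements produce nearly the shifts $d_1,d_2,d_3$, and make the others produce nearly no shift.

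Second, we give every additional agent the average of the first three valuations. A group that contains exactly one or two of the original agents is blocked as before. A group made only of additional agents is blocked unless the original three value its arc equally, and a small perturbation removes all such ties.

Only finitely many hyperplanes are excluded by \eqref{eq:generic}. Together with Proposition~\ref{prop:special}, this gives the following picture.

\begin{corollary}\label{cor:picture}
For every $n\geq3$, the entitlement vectors at which the conjecture holds for all measures lie in finitely many proper hyperplane sections of the simplex. For $n=3$, they lie in finitely many segments, and they include the six segments on which $\alpha_i=\alpha_j$ or $\alpha_i=1/2$.
\end{corollary}

\section{Conclusions}

A pie can always be split between two agents, and among any number of agents who are ordered by risk aversion. In general it cannot. Three spreads placed in a cycle block every split, and they can be adapted to almost all entitlements.

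We leave two questions unanswered. We have not identified all the exceptional entitlement vectors, even for three agents. Nor do we know how many arcs a unanimous first stage requires when $n\geq4$. Proposition~\ref{prop:general} and the theorem of Stromquist and Woodall place that number between $2$ and $n-1$.

\appendix
\section*{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem:basic}.}
Parametrize arcs by $(x,\ell)\in(\R/\Z)\times[0,1]$. This space is compact. Since the measures are nonatomic, each $\mu_i([x,x+\ell])$ is continuous in $(x,\ell)$.

Let $(X,P)$ be a split and let $a=\alpha(P)\in(0,1)$. Put $p(Y)=\min_{i\in P}\mu_i(Y)$ and $q(Y)=\max_{j\notin P}\mu_j(Y)$. For fixed $x$, both are nondecreasing in $\ell$ and run from $0$ to $1$. The set $\mathcal{Y}=\{Y:p(Y)=a\}$ is therefore compact, and its fiber over each $x$ is a nonempty interval. It follows that $\mathcal{Y}$ is connected. Indeed, if it were the union of two disjoint nonempty compact sets, each fiber would lie in one of them, and their projections would disconnect the circle.

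Shortening $X$ gives an arc in $\mathcal{Y}$ with $q\leq a$. Next, choose $i\in P$ and $j\notin P$. By the theorem of Stromquist and Woodall, some arc $Z$ has $\mu_i(Z)=\mu_j(Z)=a$. Then $p(Z)\leq a\leq q(Z)$, so lengthening $Z$ gives an arc in $\mathcal{Y}$ with $q\geq a$. By connectedness, some arc has $p=q=a$. This is a tight split. The converse is immediate.

For openness, let problems $(\mu^m,\alpha^m)$ with splits $(X_m,P_m)$ converge to a problem $(\mu,\alpha)$. Along a subsequence, $P_m=P$ is constant and $X_m\to X$. Then
\[
|\mu_i^m(X_m)-\mu_i(X)|\leq\sup_Y|\mu_i^m(Y)-\mu_i(Y)|+|\mu_i(X_m)-\mu_i(X)|\to0 .
\]
Hence $(X,P)$ satisfies \eqref{eq:split} in the limit problem. The set of problems with a split is thus closed. \hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:special}.}
For part 1, let $\alpha_1=\dots=\alpha_{n-1}=a$. Take an arc $Z$ with $\mu_1(Z)=\mu_n(Z)=a$. Shorten it to an arc $X$ with $\max_{i<n}\mu_i(X)=a$, and let $i$ attain this maximum. Since $\mu_n(X)\leq a$, the pair $(X,\{i\})$ is a split.

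For part 2, let $\alpha_1=1/2$. Take an arc $Z$ with $\mu_1(Z)=\mu_2(Z)=1/2$. Let $X$ be one of $Z$ and $Z^c$ with $\mu_3(X)\leq1/2$. Then $(X,\{1\})$ is a split. \hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:ordered}.}
Let $a=\alpha(P)$. Since $u_k$ is decreasing, $\mu_k([0,a])\geq a\geq\mu_k([1-a,1])$. Hence there is an interval $X=[x,x+a]\subseteq[0,1]$ with $\mu_k(X)=a=|X|$. For every affine function $L$, it follows that
\begin{equation}\label{eq:neutral}
\int_XL(u_k)=a\int_0^1L(u_k).
\end{equation}

Fix $j>k$ and write $u_j=\psi(u_k)$ with $\psi$ convex. Let $L$ be the affine function that agrees with $\psi$ at $u_k(x)$ and $u_k(x+a)$, and put $g=u_j-L(u_k)$. By convexity of $\psi$ and monotonicity of $u_k$, we have $g\leq0$ on $X$ and $g\geq0$ outside $X$. Using \eqref{eq:neutral},
\[
\mu_j(X)-a=\int_Xg-a\int_0^1g=(1-a)\int_Xg-a\int_{X^c}g\leq0 .
\]
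For $i<k$, the density $u_i$ is a concave function of $u_k$, because the inverse of an increasing convex function is concave. The same computation then gives $\mu_i(X)\geq a$. \hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:spread}.}
The integrand of $A_r$ is at most $1$ and that of $B_r$ is at least $-1$, which gives the first two inequalities. If $[t,t+1]$ does not meet $M_r$, then $A_r(t+1)-A_r(t)=1$.

Otherwise, by periodicity we may assume that $[t,t+1]$ meets $(\frac13,\frac23)$, so that $-\frac23<t<\frac23$. If $t\leq0$, the interval contains $[0,\frac13]$. If $t\geq0$, it contains $[\frac23,1]$. In both cases,
\[
B_r(t+1)-B_r(t)\geq\tfrac32r\cdot\tfrac13-1=\tfrac r2-1\geq\tfrac52 .
\]
\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:cycle}.}
Let $\xi$ and $\eta$ be the increments of $A_{r_{k+1}}$ and $B_{r_{k+1}}$ over $[t_{k+1},t_{k+1}+1]$. Let $\xi'$ and $\eta'$ be the increments of $A_{r_{k-1}}$ and $B_{r_{k-1}}$ over $[t_{k-1}-1,t_{k-1}]$. The shift $d_k$ does not change $t_k$, and $k-2\equiv k+1$. Thus \eqref{eq:Psi} gives
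\begin{align*}
\Psi_k(t+d_k)-\Psi_k(t)&=-4\eta',\\
\Psi_{k+1}(t+d_k)-\Psi_{k+1}(t)&=5\xi,\\
\Psi_{k-1}(t+d_k)-\Psi_{k-1}(t)&=-5\xi'+4\eta .
\end{align*}
By Lemma~\ref{lem:spread}, $\eta'\geq-1$, so the first line is at most $4$. By the same lemma, $\xi'\leq1$, and either $\xi=1$ or $\eta\geq\frac52$. If $\xi=1$, the second line equals $5$. If $\eta\geq\frac52$, the third line is at least $-5+10=5$. \hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:example}.}
With $(r_1,r_2,r_3)=(7,9,8)$, we have almost everywhere
\[
w_k(x)=1001-15r_k\one_{M_{r_k}}(x)+6r_{k-1}\one_{O_{r_{k-1}}}(x)=1000+\frac{d}{dx}\Psi_k(x,x,x).
\]
Write $W_k(Y)=\int_Yw_k$. Each $r_k$ divides $504$, so $W_k$ has total mass $504000$, and the stated densities define probability measures. Also, $866\leq w_k\leq1055$ everywhere.

Suppose there is a split. After passing to complements if necessary, it has the form $(X,\{k\})$. Then
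\begin{equation}\label{eq:assume}
W_k(X)\geq1000a_k\geq W_j(X)\qquad\text{for both } j\neq k.
\end{equation}
Let $x$ be the starting point of $X$, and put $Y=[x,x+a_k]$ and $t=(x,x,x)$. By the table of residues, the vectors $(a_k,a_k,a_k)$ and $d_k$ agree in each coordinate $l$ modulo $r_l$. Therefore, for every agent $i$,
\[
W_i(Y)=1000a_k+\Psi_i(t+d_k)-\Psi_i(t).
\]
By Lemma~\ref{lem:cycle}, $W_k(Y)\leq1000a_k+4$, and there is $j\neq k$ with $W_j(Y)\geq1000a_k+5$.

By \eqref{eq:assume}, $W_j(X)<W_j(Y)$. The two arcs start at the same point, so $X\subset Y$. The remainder $Z=Y\setminus X$ satisfies $W_k(Z)\leq4$ and $W_j(Z)\geq5$. Consequently,
\[
\frac{5}{1055}\leq|Z|\leq\frac{4}{866}.
\]
This is impossible, since $5\cdot866=4330>4220=4\cdot1055$. \hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:connected}.}
Give agents $1$, $2$, and $3$ the arcs $[2,345]$, $[345,498]$, and $[498,506]$. Counting marked cells, their values in the units of $w$ are
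\begin{align*}
1001\cdot343-35\cdot49+32\cdot43&=343004,\\
1001\cdot153-45\cdot17+28\cdot22&=153004,\\
1001\cdot8-40\cdot1+36\cdot1&=8004 .
\end{align*}
Each exceeds the corresponding $1000a_k$. \hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:general}.}
We work on $\R/\Z$ and take $r_1=r_2=r_3=7$. Each $\Psi_k$ then has period $7$ in every coordinate. Since $|A_7'|\leq20$ and $|B_7'|\leq\frac{19}{2}$,
\[
|\Psi_k(t)-\Psi_k(t')|\leq138\,\|t-t'\|_\infty .
\]
Put $\delta=1/1200$, so that $138\delta<\frac18$. Set $d_i=0$ for $i>3$, and write $d(P)=\sum_{i\in P}d_i$.

\medskip
\noindent\textbf{Claim A1.} For every nonempty open $U\subseteq(\R/\Z)^{n-1}$ there is an integer $K_U$ with the following property. If $a\in\R^{n-1}$ satisfies $c\cdot a\notin\Z$ for all nonzero $c\in\Z^{n-1}$ with $\|c\|_\infty\leq K_U$, then $ma\in U$ for some positive integer $m$.

\noindent\textbf{Proof.} Take a continuous function $h\geq0$ that vanishes outside $U$ and has integral $2$. Take a real trigonometric polynomial $T$ with $\sup|T-h|\leq\frac12$, and let $K_U$ bound the coordinates of its frequencies. If $c\cdot a\notin\Z$, the averages $N^{-1}\sum_{m=1}^Ne^{2\pi\mathrm{i}\,mc\cdot a}$ tend to zero. Hence
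\[
\frac1N\sum_{m=1}^NT(ma)\to\int T\geq\tfrac32 .
\]
Some $m$ therefore has $T(ma)>\frac12$. For this $m$, we have $h(ma)>0$, so $ma\in U$. \hfill$\square$

\medskip
For $l=1,2,3$, define the nonempty open set
\[
U_l=\Big\{y\in(\R/\Z)^{n-1}~:~\operatorname{dist}\big(7y_i-(d_i)_l,\,7\Z\big)<\tfrac{\delta}{2n}\ \text{ for all } i<n\Big\},
\]
and let $K=\max_lK_{U_l}$. This number depends only on $n$. Suppose $\alpha$ satisfies \eqref{eq:generic}.

\medskip
\noindent\textbf{Claim A2.} There are positive integers $m_1,m_2,m_3$ such that, for every group $P$ and every $l$,
\[
\operatorname{dist}\big(7m_l\,\alpha(P)-d(P)_l,\,7\Z\big)<\delta .
\]
\noindent\textbf{Proof.} Taking $c_n=0$ in \eqref{eq:generic} shows that Claim A1 applies to $a=(\alpha_1,\dots,\alpha_{n-1})$. Choose $m_l$ with $m_la\in U_l$. For $i<n$, the number $7m_l\alpha_i-(d_i)_l$ is within $\delta/(2n)$ of $7\Z$. These numbers, summed over all $n$ agents, total $7m_l$, because $\sum_i\alpha_i=1$ and $\sum_id_i=0$. Hence the one for $i=n$ is within $(n-1)\delta/(2n)$ of $7\Z$. Summing over $P$ gives an error of at most $(n-1)\delta/n<\delta$. \hfill$\square$

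\medskip
Let $\omega=e^{2\pi\mathrm{i}/3}$, and let $\zeta$ be a complex number with $|\zeta|<\frac1{16}$, to be chosen shortly. For $k=1,2,3$, define
\[
G_k(x)=\Psi_k(7m_1x,\,7m_2x,\,7m_3x),\qquad
\Phi_k(x)=G_k(x)+\operatorname{Re}\big(\zeta\omega^ke^{2\pi\mathrm{i}x}\big).
\]
For $i>3$, define $\Phi_i=(\Phi_1+\Phi_2+\Phi_3)/3$. All these functions are Lipschitz and have period $1$. For any such function $F$ and any arc $X=[x,x+\ell]$, write $F(X)=F(x+\ell)-F(x)$. Note that $F(X^c)=-F(X)$.

\medskip
\noindent\textbf{Claim A3.} We can choose $\zeta$ so that $\Phi_1(X),\Phi_2(X),\Phi_3(X)$ are not all equal whenever $|X|=\alpha(P)$ for some nonempty proper group $P$.

\noindent\textbf{Proof.} For every complex $z$, we have $\sum_{k=1}^3\omega^{-k}\operatorname{Re}(z\omega^k)=\frac32z$. Hence, for $X=[x,x+\ell]$,
\[
\sum_{k=1}^3\omega^{-k}\Phi_k(X)=\sum_{k=1}^3\omega^{-k}G_k(X)+\tfrac32\,\zeta\,e^{2\pi\mathrm{i}x}\big(e^{2\pi\mathrm{i}\ell}-1\big).
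\]
If the three values $\Phi_k(X)$ are equal, the left side is zero. For $0<\ell<1$, this forces
\[
\zeta=-\frac{2\,e^{-2\pi\mathrm{i}x}}{3\,(e^{2\pi\mathrm{i}\ell}-1)}\sum_{k=1}^3\omega^{-k}G_k([x,x+\ell]).
\]
For fixed $\ell$, the right side traces a Lipschitz curve as $x$ varies, and such a curve has zero area. There are finitely many lengths $\alpha(P)$, all in $(0,1)$. Choose $\zeta$ with $|\zeta|<\frac1{16}$ on none of the corresponding curves. \hfill$\square$

\medskip
\noindent\textbf{Claim A4.} For every nonempty proper group $P$ and every arc $X$ of length $\alpha(P)$,
\[
\min_{i\in P}\Phi_i(X)<\max_{j\notin P}\Phi_j(X).
\]
\noindent\textbf{Proof.} The statements for $(X,P)$ and $(X^c,P^c)$ are equivalent. We may thus assume that $P$ contains at most one of the agents $1,2,3$.

If it contains none, then $\Phi_i(X)$ is the average of $\Phi_1(X),\Phi_2(X),\Phi_3(X)$ for every $i\in P$. By Claim A3, one of these three values strictly exceeds the average.

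Suppose it contains exactly agent $k$ among them, so that $d(P)=d_k$. Let $x$ be the starting point of $X$, and let $t=(7m_1x,7m_2x,7m_3x)$. By Claim A2, periodicity, and the Lipschitz bound, $G_j(X)$ is within $\frac18$ of $\Psi_j(t+d_k)-\Psi_j(t)$ for $j=1,2,3$. Moreover, $|\Phi_j(X)-G_j(X)|\leq2|\zeta|<\frac18$. By Lemma~\ref{lem:cycle}, $\Phi_k(X)\leq4+\frac14$, while $\Phi_j(X)\geq5-\frac14$ for some $j\in\{1,2,3\}\setminus\{k\}$. This $j$ is outside $P$. \hfill$\square$

\medskip
For $\epsilon>0$, let $\mu_i^\epsilon$ have density $1+\epsilon\Phi_i'$. The derivatives are bounded and integrate to zero. For small $\epsilon$, these are therefore probability measures whose densities are positive and tend uniformly to $1$. On arcs,
\[
\mu_i^\epsilon(X)=|X|+\epsilon\,\Phi_i(X).
\]

Suppose that splits $(X_\epsilon,P_\epsilon)$ exist along a sequence $\epsilon\to0$. Passing to a subsequence, we may assume that $P_\epsilon=P$ is constant and $X_\epsilon\to X$. For all $i\in P$ and $j\notin P$, condition \eqref{eq:split} reads
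\[
|X_\epsilon|+\epsilon\,\Phi_i(X_\epsilon)~\geq~\alpha(P)~\geq~|X_\epsilon|+\epsilon\,\Phi_j(X_\epsilon).
\]
The $\Phi_i$ are bounded, so $|X|=\alpha(P)$. The display also gives $\Phi_i(X_\epsilon)\geq\Phi_j(X_\epsilon)$, and hence $\Phi_i(X)\geq\Phi_j(X)$ by continuity. This contradicts Claim A4. Thus no split exists for any sufficiently small $\epsilon$.

Finally, fix such an $\epsilon$ and convolve each density with a smooth probability kernel of small support. This preserves the upper and lower bounds on the densities, and changes each measure by an arbitrarily small amount. By Lemma~\ref{lem:basic}, the smoothed problem still has no split. \hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:picture}.}
If \eqref{eq:generic} fails, then $\sum_ic_i\alpha_i=c_0$ for some integers $c_0,c_1,\dots,c_n\in[-K,K]$ with $c_1,\dots,c_n$ not all equal. There are finitely many such equations, and none holds on the whole simplex. Proposition~\ref{prop:general} now gives the upper bound on the set of entitlements. The six segments come from Proposition~\ref{prop:special} and Lemma~\ref{lem:basic}. \hfill$\blacksquare$

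\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\textsc{Brams, S. J., M. A. Jones, and C. Klamler} (2008): ``Proportional Pie-Cutting,'' \emph{International Journal of Game Theory}, 36, 353--367.

\textsc{Crew, L., B. Narayanan, and S. Spirkl} (2020): ``Disproportionate Division,'' \emph{Bulletin of the London Mathematical Society}, 52, 885--890. Numbering follows arXiv:1909.07141.

\textsc{Cseh, \'A. and T. Fleiner} (2020): ``The Complexity of Cake Cutting with Unequal Shares,'' \emph{ACM Transactions on Algorithms}, 16. arXiv:1709.03152.

\textsc{Gromov, M.} (1986): \emph{Partial Differential Relations}, Springer.

\textsc{Hopf, H.} (1937): ``\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege,'' \emph{Commentarii Mathematici Helvetici}, 9, 303--319.

\textsc{Kawase, Y., B. Roy, and M. A. Sanpui} (2026): ``Exact Cut Complexity of Equal-Length Proportional Cake Cutting,'' arXiv:2610.19733.

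\textsc{L\'evy, P.} (1934): ``Sur une g\'en\'eralisation du th\'eor\`eme de Rolle,'' \emph{Comptes Rendus de l'Acad\'emie des Sciences}, 198, 424--425.

\textsc{McGinnis, D. and S. Zerbib} (2024): ``Using the KKM Theorem,'' arXiv:2408.03921.

\textsc{Ortoleva, P., E. Safonov, and L. Yariv} (2021): ``Who Cares More? Allocation with Diverse Preference Intensities,'' arXiv:2108.12025.

\textsc{Segal-Halevi, E.} (2019): ``Cake-Cutting with Different Entitlements: How Many Cuts Are Needed?'' \emph{Journal of Mathematical Analysis and Applications}, 480. arXiv:1803.05470.

\textsc{Segal-Halevi, E. and S. Nitzan} (2019): ``Fair Cake-Cutting among Families,'' \emph{Social Choice and Welfare}, 53, 709--740.

\textsc{Steinhaus, H.} (1948): ``The Problem of Fair Division,'' \emph{Econometrica}, 16, 101--104.

\textsc{Stromquist, W. and D. R. Woodall} (1985): ``Sets on Which Several Measures Agree,'' \emph{Journal of Mathematical Analysis and Applications}, 108, 241--248.

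\textsc{Weyl, H.} (1916): ``\"Uber die Gleichverteilung von Zahlen mod.\ Eins,'' \emph{Mathematische Annalen}, 77, 313--352.

\endgroup
\end{document}
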